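\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\Err}{\mathcal E}
\newcommand{\bG}{\bar G}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}

\title{Anderson model with non-random critical long-ranged hoppings:\\
the strong multifractality spectrum from a product of Cauchy variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Anderson model in dimension $d$ with Cauchy on-site energies and non-random hoppings $Vu(x/|x|)/|x|^d$. Monthus and Garel computed its multifractal spectra by expanding in $V$ at fixed size $L$. We take $L\to\infty$ first, prove matching upper and lower bounds, and find a different answer. When $u$ has zero angular average, as for dipoles, the averaged spectrum is, up to $o(V)$, equal to $d(2q-1)-2\gamma q\tan\pi q$ for $0<q<1/2$, to $-2\gamma(1-q)\tan\pi(1-q)$ for $1/2<q<1$, and to $0$ for $q\ge1$. Here $\gamma$ is an explicit multiple of $V$. The typical spectrum is the same for $q<1/2$ and for $q\ge1$. These models therefore lie outside the Levitov--Mirlin--Evers class. When the angular average is not zero, in particular for $u=1$, both spectra are exactly $\min(d(2q-1),0)$ at small fixed $V$. The proof follows the total charge of a wave function, which is multiplied at each scale by a Cauchy variable.
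\end{abstract}

\maketitle

\section{Introduction}

Critical eigenvectors of Anderson models are described by their inverse participation ratios (I.P.R.) $Y_q=\sum_x|\psi(x)|^{2q}$ \cite{review}. On $L^d$ sites these define an averaged and a typical spectrum,
\begin{equation}
\langle Y_q\rangle\sim L^{-\tau_{av}(q)},\qquad e^{\langle\ln Y_q\rangle}\sim L^{-\tau_{typ}(q)} .
\end{equation}
Hoppings that decay as $Vu/|x|^d$ are critical \cite{anderson,levitov}, and small $V$ is the regime of strong multifractality. Let $\rho(E)$ be the density of the on-site energies, and put $\gamma=\pi\rho(E)V\int_{S^{d-1}}|u|$. The accepted averaged spectrum for $q>1/2$ is
\begin{equation}
\tau_{av}(q)\simeq\gamma\,\frac{2\,\Gamma(q-1/2)}{\sqrt\pi\,\Gamma(q-1)} .
\label{ME}
\end{equation}
Mirlin and Evers \cite{ME} obtained it for Gaussian hoppings by Levitov's renormalization, and it recurs in other ensembles \cite{BG}. Monthus and Garel \cite{MG} rederived it from weighted L\'evy sums, for fixed as well as random $u$. They also found $\tau_{av}=\tau_{typ}\simeq d(2q-1)$ for $q<1/2$, and
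\begin{equation}
\tau_{typ}(q)\simeq2\gamma\Big[q-\frac1{\sin(\pi/2q)}\Big]\qquad(q>1/2).
\label{MG}
\end{equation}
Their calculation involves only the modulus of the hoppings, and it reads the exponents off the term $V\ln L$ at fixed $L$.

Several works suggest that this is not enough for non-random hoppings. For $u=1$, Burin and Maksimov argued that screening leads to localization \cite{BM,DBK}. Levitov \cite{levitov99} attached a charge to each state and showed that his flow has no fixed point when the charge is a scalar. In a hierarchical model, Monthus and Garel \cite{dyson} wrote the coupling to a lead as a product of ratios of Cauchy variables. These last two ideas are the closest precursors of our method. Dipolar lattices have been studied numerically \cite{numerics}, while the recent localization theorem of \cite{JS} requires a decay faster than $|x|^{-d}$. We know of no formula, heuristic or rigorous, for their spectrum in the limit $L\to\infty$.

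The purpose of this paper is to prove such a formula for Cauchy on-site energies. Section \ref{model} states the result and collects the tools. Section \ref{charge} analyzes the charge. The averaged and typical I.P.R. are treated in sections \ref{av} and \ref{typ}. Section \ref{disc} compares the outcome with Eqs. \ref{ME} and \ref{MG}.

\section{Anderson models with non-random long-ranged hoppings}
\label{model}

\subsection{Model and result}

On the torus $(\mathbb Z/L\mathbb Z)^d$ let $H_{xy}=\epsilon_x\delta_{xy}+T(x-y)$, where $T(0)=0$ and
\begin{equation}
T(x)=VK(x)\,\Theta(|x|/L),\qquad K(x)=u(x/|x|)\,|x|^{-d}.
\end{equation}
The profile $u\not\equiv0$ is real, even and smooth, and $\bar u=\int_{S^{d-1}}u$. The smooth cutoff $\Theta$ equals $1$ on $[0,1/4]$ and $0$ beyond $1/2$. The $\epsilon_x$ are independent with density $\rho(\epsilon)=1/[\pi(1+\epsilon^2)]$.

Fix an energy $E$ and let $G=(H-E)^{-1}$. Define $\Sigma_x$, $\phi_x$ and $X$ by
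\[
G_{xx}=\frac1{\epsilon_x-E-\Sigma_x},\qquad\phi_x=\frac{Ge_x}{G_{xx}},\qquad X=\|\phi_0\|^2 .
\]
Neither $\Sigma_x$ nor $\phi_x$ depends on $\epsilon_x$. The vector $\phi_0$ is an eigenvector at energy $E$ when $\epsilon_0=E+\Sigma_0$, and each eigenvalue obeys $\partial E_j/\partial\epsilon_0=\psi_j(0)^2$. Hence
\[
\E\sum_j\delta(E_j-E)\,\psi_j(0)^2\,\mathcal O(\psi_j)=\E\,\rho(E+\Sigma_0)\,\mathcal O(\phi_0/\|\phi_0\|).
\]
The average of a translation-invariant $\mathcal O$ over the eigenvectors at energy $E$ is therefore
\begin{equation}
\langle\mathcal O\rangle=\E\,\omega\,\mathcal O(\phi_0/\|\phi_0\|),\qquad
\omega=\frac{\rho(E+\Sigma_0)}{\E\rho(E+\Sigma_0)},\qquad\text{and}\qquad\langle Y_q\rangle=\E\,\omega X^{1-q}.
\label{palm}
\end{equation}
Put
\begin{equation}
\Lambda(s)=\gamma\,s\tan(\pi s/2),\qquad0<s<1 .
\end{equation}
A statement $\tau=\tau_0+o(V)$ means that the upper and lower limits $L\to\infty$ defining $\tau$ both lie within $o(V)$ of $\tau_0$ as $V\to0$, at fixed $q,d,u,E$.

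\medskip\noindent{\bf Theorem.} {\it (a) If $\bar u=0$, then
\begin{equation}
\tau_{av}(q)=o(V)+\begin{cases}d(2q-1)-\Lambda(2q),&0<q<1/2,\\-\Lambda(2-2q),&1/2<q<1,\\0,&q\ge1.\end{cases}
\label{main}
\end{equation}
The same formula holds for $\tau_{typ}(q)$ when $0<q<1/2$ or $q\ge1$.

(b) If $\bar u\ne0$ and $0<V\le V_0(d,u,E)$, then $\tau_{av}(q)=\tau_{typ}(q)=\min(d(2q-1),0)$ for all $q>0$.}

\medskip
Below, $\|\cdot\|$ is the Euclidean or Hilbert--Schmidt norm, and $\chi_S$ is the projection on a set $S$. The relation $Z\prec c$ means $\Prob(|Z|>t)\le Cc/t$ for all $t$, which implies $\E|Z|^s\le C_sc^s$ for $s<1$. Constants $C,c$ do not depend on $V$ or $L$, while $C_V,c_V$ may depend on $V$. All are locally uniform in $E$.

\subsection{Revealed and absorbing sites}

Let $G^W$ be the Green function in which $\epsilon_x$ is replaced by $-i$ outside a set $W$. Following Lloyd \cite{lloyd}, it is the conditional average of $G$. We call the sites of $W$ revealed and the others absorbing. The matrix $G^W$ is symmetric and satisfies
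\begin{equation}
\im G^W=(G^W)^*\chi_{W^c}G^W,\qquad\text{so that}\qquad\|\chi_{W^c}G^W\chi_{W^c}\|_{op}\le1 .
\label{ward}
\end{equation}
Now reveal a further set $S$. With $W'=W\cup S$, $F=G^W$ and $F'=G^{W'}$,
\begin{equation}
F'=F-F\M F,\qquad\M=\big((\epsilon+i)^{-1}+F_{SS}\big)^{-1}\ \text{ on }\ell^2(S).
\label{tmat}
\end{equation}
Part (i) of the next lemma is a weak-$L^1$ bound of the kind used in the fractional moment method \cite{AM}.

\medskip\noindent{\bf Lemma 1.} {\it Condition on the energies in $W$, and let $P,Q$ be fixed matrices or vectors.

(i) $\|P\M Q\|\prec\|P\chi_S\|\,\|\chi_SQ\|$.

(ii) $\E\|\chi_{W'^c}F\M Q\|^2\le\|\chi_SQ\|^2$, and $\E\|\chi_OF'Q\|^2\le\|\chi_{O\cup S}FQ\|^2$ for $O\subset W'^c$.

(iii) $\E\ln|G_{xy}|\ge\ln|F_{xy}|$. For real $f$, the variable $f^TGf$ is Cauchy, with center and width given by the real and imaginary parts of $f^TFf$.}

\medskip\noindent{\it Proof.} (i) Put $\mathcal U=(\epsilon+i)/(\epsilon-i)$ and $\mathcal S=1+2iF_{SS}$. By Eq. \ref{ward}, $\mathcal S$ is a contraction, and $\M=-2i(1-\mathcal{US})^{-1}\mathcal U$. The row $(\mathcal S,\sqrt{1-\mathcal{SS}^*})$ is a co-isometry. So matrix elements of $(1-\mathcal{US})^{-1}\mathcal U$ between unit vectors are matrix elements, between unit vectors, of $(1-\mathcal C)^{-1}-1$, where
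\[
\mathcal C=\begin{pmatrix}\mathcal{US}&\mathcal U\sqrt{1-\mathcal{SS}^*}\\0&0\end{pmatrix}
\]
is a contraction. A diagonal element $h$ of $(1-\mathcal C)^{-1}$ is analytic for $\im\epsilon_x<0$, has positive real part, and equals $1$ at $\epsilon=-i$. Thus $\E\,h/(h+t)=1/(1+t)$, which gives $h\prec1$. Polarization proves (i) for vectors. For matrices, apply this to $g_1^TP\M Qg_2$ with independent Gaussian vectors $g_1,g_2$. Its modulus exceeds $c\|P\M Q\|$ with conditional probability at least $c$.

(ii) Give $E$ an imaginary part $\eta>0$. Then $\E F'=F$, and Eq. \ref{ward} yields
\[
\E\,(F'-F)^*(\eta+\chi_{W'^c})(F'-F)=F^*\chi_SF .
\]
Since $F$ is invertible, both bounds follow. Let $\eta\to0$ by Fatou's lemma.

(iii) In each $\epsilon_x$, the entry $G_{xy}$ is a M\"obius function with no pole in the lower half-plane, so Jensen's formula applies. For $t>0$ the function $\exp(itf^TGf)$ is bounded and analytic there, so its mean is $\exp(itf^TFf)$. $\square$

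\subsection{The averaged Green function}

Let $\bG=G^\emptyset=(T-E-i)^{-1}$ and $g=-1/(E+i)$, so that $\im g=\pi\rho(E)$.

\medskip\noindent{\bf Lemma 2.} {\it Away from $0$, the kernel $\bG(x)$ extends to a smooth function with
\begin{equation}
|\nabla^m\bG(x)|\le C_m\,v\,|x|^{-d-m},\qquad v=V .
\label{kernel}
\end{equation}
If $\bar u\ne0$, this also holds with any $v>0$ once $|x|$ exceeds a threshold independent of $L$. If $\bar u=0$, then $\|\bG-g\|_{op}\le CV$, and $\bG(x)=-g^2T(x)+O(V^2|x|^{-d})$ for $x\neq0$.}

\medskip\noindent{\it Proof.} Cut $K$ into smooth dyadic pieces. The piece at scale $2^j$ has sum $\bar u\ln2+O(2^{-j})$. The $m$-th derivatives of its Fourier transform are $O(2^{jm}(1+2^j|k|)^{-N})$ for every $N$. Hence, for $m\ge1$,
\begin{equation}
\hat T(k)=-V\bar u\ln(|k|+1/L)+O(V),\qquad|\nabla^m\hat T(k)|\le C_mV(|k|+1/L)^{-m}.
\label{symbol}
\end{equation}
The symbol $1/(\hat T+1/g)$ obeys the same derivative bounds. Dyadic Fourier inversion with smooth cutoffs gives Eq. \ref{kernel}; here one may subtract a constant from the symbol, since this only affects $x=0$. Periodic images are summable because the symbol is smooth on the scale $1/L$.

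If $\bar u\ne0$, then $|\hat T|$ diverges at low frequency. The bounds are arbitrarily small there, and the other frequencies give a rapidly decaying kernel. If $\bar u=0$, apply the inversion to the last term of $1/(\hat T+1/g)=g-g^2\hat T+g^2\hat T^2/(\hat T+1/g)$. $\square$

\medskip
Eq. \ref{symbol} also gives $\pi\E\rho(E+\Sigma_0)=\im\bG(0)\ge c$. So $\omega\le C$, and by Lemma 1(iii) the variables $G_{00}$, $\Sigma_0$ and $1/\omega$ are tight.

\subsection{Transmission through a layer}

Fix $W$ and its energies. For disjoint $I,O\subset W^c$ and any $U\subset W^c$, put
\[
t_U(I,O)=\|\chi_{O\setminus U}\,G^{W\cup U}\chi_{I\setminus U}\|,\qquad[t]=\min(1,t)^{0.99}.
\]
Lemma 1(ii) and its transpose give a monotonicity property:

\smallskip\noindent(R) Adding sites of $I\cup O$ to $U$ does not increase $t^2$, or $[t]$, in conditional mean.

\smallskip
For a cube $B$ of side $\ell$, let $B^+$ be the set of sites at sup-distance less than $\ell$ from $B$.

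\medskip\noindent{\bf Lemma 3.} {\it Let $\Omega\subset W^c$, and suppose $t_\emptyset(B,W^c\setminus B^+)\le\eta$ for all cubes $B\subset\Omega$. Then, for all $U$ and all cubes with $B^+\subset\Omega$,
\[
\E[t_U(B,W^c\setminus B^+)]\le C\eta^{0.99}.
\]
If the hypothesis holds with $\eta$ only for large cubes, and with a small constant for all cubes, the conclusion holds for all sufficiently large cubes.}

\medskip\noindent{\it Proof.} Let $p(\ell)$ be the supremum of the left side over $U$ and over cubes of side $\ell$. By (R) we may take $U\subset B^+\setminus B$. For bounded $\ell$, property (R) and the hypothesis for single sites give $p(\ell)\le C\eta^{0.99}$.

For larger $\ell$, split $B^+\setminus B$ into concentric layers $S_1,Z,S_2$ of thickness at least $\ell/4$. Put $O=W^c\setminus B^+$, $U_i=U\cap S_i$ and $U_0=U_1\cup U_2$. Define
\begin{gather*}
t_1=t_{U_1}(B,Z\cup S_2\cup O),\qquad t_2=t_{U_2}(B\cup S_1\cup Z,O),\\
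\sigma_0=t_{U_0}(B,O),\qquad\sigma_1=t_{U_0}(B,Z\cup O),\qquad\sigma_2=t_{U_0}(B\cup Z,O).
\end{gather*}
The variables $t_1$ and $t_2$ are independent. Covering their sources by $C$ cubes of side $\lfloor\ell/5\rfloor$ gives $\E[t_i]\le Cp(\lfloor\ell/5\rfloor)$.

The same covering gives $t_\emptyset(B\cup S_1,S_2\cup O)\le C\eta$, so $\E\sigma_0^2\le C\eta^2$ by (R). Revealing $U_2$ after $U_1$ shows that $\sigma_1\le t_1+X_1$, where by Lemma 1(ii) and (R)
\[
\E X_1^2\le\E\,t_{U_1}(B,S_2)^2\le C\eta^2 .
\]
Likewise $\sigma_2\le t_2+X_2$ with $\E X_2^2\le C\eta^2$.

Finally reveal $U\cap Z$. Then $t_U(B,O)\le\sigma_0+t'$, where conditionally $t'\prec\sigma_1\sigma_2$ and $\E t'^2\le\min(\sigma_1,\sigma_2)^2$. These two bounds give $\E[t']\le C\,\E[\sigma_1][\sigma_2]$. Altogether
\[
p(\ell)\le Cp(\lfloor\ell/5\rfloor)^2+C\eta^{0.99}.
\]
For small $\eta$ both claims follow by induction. For other $\eta$ there is nothing to prove. $\square$

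\section{Statistics of the charge}
\label{charge}

\subsection{Variables}

Fix $0<s<1$. If $\bar u=0$, take $v=V$. Otherwise $v$ is an arbitrarily small number, and all radii are taken large enough, depending on $v$, for Lemmas 2 and 3 to apply. Set
\[
M=\ln(1/v),\qquad\delta=v^\beta,\qquad\mu=v^{6\kappa},\qquad\theta=1-4\kappa .
\]
Here $\beta>0$ is small and depends only on $d$, and $0<\kappa\le\beta/20$ is such that $\theta>s$. The sign $\lesssim$ hides a factor $CM^C$.

Let $W$ and $W'$ be the balls about $0$ of radii $R\ge1/v$ and $R'=MR\le L/8$, and let $S=W'\setminus W$. Primes refer to $W'$. Write $F=\bG-\bG\M_W\bG$, as in Eq. \ref{tmat}. Then $Fe_0=\bG n$, where the source $n=e_0-\M_W\bG e_0$ is supported in $W$. We define the \emph{charge} $A$, the neutral part $n^\circ$ and two outgoing fields by
\[
A=\sum_xn(x),\qquad n^\circ=n-Ae_0,\qquad w=\chi_{W^c}\bG n,\qquad w_0=\chi_{W^c}\bG e_0 .
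\]
Let $\I_R$ map a function $\varphi$ in the Sobolev space $H^{d+3}$ of the unit ball to the vector $\varphi(x/R)$ on $W$. Put
\begin{equation}
J=\frac{R^{d/2}}v\|w\|,\qquad b=\|\I_R^Tn^\circ\|+\frac{R^{d/2}}v\|w-Aw_0\|,\qquad z=R^{-d/2}\|\chi_{W^c}\bG\M_W\I_R\|.
\end{equation}
Thus $J$ measures the outgoing flux, $b$ the higher multipoles and the near field, and $z$ the scattering of smooth incoming waves by $W$.

Sobolev embedding gives $\|\chi_U\I_R\|^2\le C|U|$. It also gives $\chi_W\I_{R'}=\I_R\mathcal R$, where $\mathcal R\varphi=\varphi(\cdot/M)$ satisfies
\begin{equation}
\|\mathcal R\varphi-\varphi(0)\|\le C\|\varphi\|/M .
\label{sob}
\end{equation}
Apply Eq. \ref{kernel} to $\bG(x-\cdot)$, viewed as an element of the Sobolev space. With $\Omega=\{|x|\ge(1+\delta)R\}$ this yields
\begin{gather}
J\le C|A|+b,\qquad|\bG n^\circ(x)|\le CvRb\,|x|^{-d-1}\quad(|x|\ge2R),\label{far}\\
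\|\chi_{W^c}(F-\bG)\chi_\Omega\|\le C\delta^{-C}vz .\label{pert}
\end{gather}
All errors will be controlled by the single variable
\[
\Err=v^\theta(\lambda b^\theta+\lambda^2\Pi),\qquad\Pi=\mu^{-\kappa}J^\theta z^{\theta+\kappa},
\]
where $\lambda$ is a sufficiently large power of $M$. Note that
\begin{equation}
(Jz)^\theta\le\mu^\theta J^\theta+\Pi .
\label{dom}
\end{equation}

\subsection{One renormalization step}

\noindent{\bf Lemma 4.} {\it Let $\bar u=0$, and condition on the energies in $W$. On an enlarged probability space there is a Cauchy variable $\xi$, with center $o(1)$ and width $(\gamma/V)\ln M+o(1)$ uniformly as $V\to0$, such that
\begin{equation}
\E\big(|A'-A(1-V\xi)|^\theta+\Err'\big)\le v^{1+\kappa}|A|^\theta+c_M\Err,\qquad c_M=CM^{-\kappa/2}.
\label{step}
\end{equation}
If $\bar u\ne0$, the same holds with $\xi=0$ and with $v^{0.9}$ in place of $v^{1+\kappa}$.}

\medskip\noindent{\it Proof.} Eq. \ref{tmat} gives the composition rule
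\begin{equation}
\M_{W'}=\M_W+(1-\M_W\bG)\M(1-\bG\M_W),\qquad n'=n-(1-\M_W\bG)\M w .
\label{comp}
\end{equation}

\emph{1. Scattering through a layer.} Suppose $z\le M^d$. By Eqs. \ref{kernel} and \ref{pert}, Lemma 3 applies in $\Omega$ with $\eta=v^{0.97}$. Any transmission that is a sum over $(M/\delta)^C$ cubes then has $\E[t]\le v^{0.94}$. If a variable $D\ge0$ satisfies, conditionally, $D\prec t$ and $\E D^2\le C$, then $\E D^{0.99}\le Cv^{0.94}$. H\"older's inequality gives
\begin{equation}
\E D^p\le Cv^{0.9(2-p)},\qquad1\le p\le2 .
\label{interp}
\end{equation}

Let $U=\{(1-\delta)R'<|x|\le R'\}$ and $S_0=S\setminus U$. The transmission $t=t_U(S_0,W'^c)$ has $\E[t]\le Cv^{0.94}$. Indeed, the part $|x|>R'/2$ of $S_0$ is covered by cubes of side $c\delta R'$, and the rest is bounded by (R) and Eqs. \ref{kernel} and \ref{pert}.

Reveal first $U$ and then $S_0$. With $F_1=G^{W\cup U}$, and with $\M_U,\M_0$ the corresponding matrices of Eq. \ref{tmat},
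\[
F\M Q=F\M_UQ-F_1\M_0F\M_UQ+F_1\M_0Q .
\]
On $W'^c$, each of the first two terms has $L^2$ norm at most $\|\chi_UQ\|$. The third is $\prec t\|Q\|$ and has $L^2$ norm at most $\|Q\|$. Therefore
\begin{equation}
\big(\E\|\chi_{W'^c}F\M Q\|^p\big)^{1/p}\le2\|\chi_UQ\|+Cv^{0.9(2-p)/p}\|Q\| .
\label{scat}
\end{equation}

\emph{2. The variable $\Pi'$.} Put $\Phi=\chi_S(1-\bG\M_W)\I_{R'}$. Then
\[
\|\Phi\|\le CR'^{d/2}+CR^{d/2}z,\qquad\|\chi_U\Phi\|\le C\sqrt\delta\,R'^{d/2}+CR^{d/2}z .
\]
By Eq. \ref{comp}, $z'\le CM^{-d/2}z+R'^{-d/2}\|\chi_{W'^c}F\M\Phi\|$. Take $p=2(\theta+\kappa)/(2-\theta)$, so that $(2-p)/p\ge7\kappa$. Use Eq. \ref{scat} when $z\le M^d$, and Lemma 1(ii) otherwise. In both cases
\[
(\E z'^p)^{1/p}\le CM^{-d/2}z+\mu .
\]
Lemma 1(ii) also gives $\E J'^2\le M^dJ^2$. By H\"older's inequality,
\begin{equation}
\E\,\Pi'\le CM^{-d\kappa/2}\,\Pi+CM^{d/2}\mu^\theta J^\theta .
\label{Pi}
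\end{equation}

\emph{3. The variable $b'$.} The vector $\I_{R'}^T(n'-n)=-\Phi^T\M w$ and the number $A'-A$ are both $\prec M^CvJ(1+z)$. Moreover
\[
w'-A'w_0'=\chi_{W'^c}(\bG n^\circ-F\M w)-(A'-A)w_0' .
\]
By Eqs. \ref{sob} and \ref{far}, the old source $n^\circ$ contributes at most $Cb/M$ to $b'$. For the term $F\M w$ with $z\le M^d$, use Eq. \ref{scat} with $p=1$ and
\[
\|\chi_Uw\|\le C\sqrt\delta\,vR'^{-d/2}(|A|+b).
\]
For $z>M^d$, Lemma 1(ii) bounds the contribution of this term in $L^2$ by $M^{d/2}J\le Jz$. With Eq. \ref{dom} we get
\begin{equation}
\E\,b'^\theta\le CM^{-\theta}b^\theta+CM^C(\mu^\theta|A|^\theta+\Pi).
\label{b}
\end{equation}

\emph{4. The charge.} By Eq. \ref{comp}, $A'-A=-(1_S-\chi_S\bG\M_W1_W)^T\M w$. Hence
\begin{equation}
A'-A\,(1-1_S^T\M w_0)\prec M^Cv(b+Jz),\qquad1_S^T\M w_0\prec M^Cv .
\label{A1}
\end{equation}
For $\bar u\ne0$ nothing more is needed, so let $\bar u=0$.

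If $z>M^d$, let $\xi$ be any independent variable with the stated law. Since $\|w_0\|\ge cvR^{-d/2}$, we have $|A|\le C(J+b)\le C(Jz+b)$. Thus $A'-A(1-V\xi)\prec M^Cv(b+Jz)$.

Now let $z\le M^d$. Fill $S\cap\Omega$ with disjoint cubes $\tilde B$ of side $\lfloor\delta R\rfloor$. Let $B$ be $\tilde B$ minus a boundary layer of thickness $\delta^2R$, and let $K_B$ be the value of $K$ at its center. Put $f=\sum_B1_B$ and $h=\sum_BK_B1_B$. By Lemma 2 and Eq. \ref{pert},
\[
\|1_S-f\|\lesssim\sqrt\delta\,R^{d/2},\qquad\|\chi_Sw_0+g^2Vh\|\lesssim\sqrt\delta\,VR^{-d/2},\qquad\|\chi_{W^c}(F-g)\chi_\Omega\|_{op}\le v^{0.9}.
\]
Because $\bar u=0$, a Riemann sum gives $|f^TFh|\lesssim\delta$. Using $F'=F-F\M F$ and Lemma 1(i), we obtain
\begin{equation}
1_S^T\M w_0-Vf^TF'h\prec M^Cv\sqrt\delta .
\label{A2}
\end{equation}

For each cube define
\[
D_B=|B|^{-1/2}\|\chi_{(W\cup\tilde B)^c}G^{W\cup\tilde B}1_B\| .
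\]
Revealing $\tilde B\setminus B$ before $B$ shows that $D_B$ satisfies Eq. \ref{interp}, with $t=t_{\tilde B\setminus B}(B,W^c\setminus\tilde B)$. Let $\xi_B$ be the value of $1_B^TG1_B$ when the energies outside $W\cup\tilde B$ are replaced by fresh copies, independently for each $B$. Conditionally on $W\cup\tilde B$, Lemma 1(i) and Eq. \ref{ward} give
\[
(f-1_B)^TF'1_B\prec\|f\|\,|B|^{1/2}D_B,\qquad1_B^TF'1_B-\xi_B\prec|B|D_B^2 .
\]
Put $\xi=\sum_BK_B\xi_B$. There are $\lesssim\delta^{-d}$ cubes, so Eq. \ref{interp} yields
\begin{equation}
\E|f^TF'h-\xi|^\theta\lesssim\delta^{-d}\big(v^{0.9\theta}+\delta^{d\theta}v^{7.2\kappa}\big)\lesssim\mu^\theta .
\label{A3}
\end{equation}
The $\xi_B$ are independent. By Lemma 1(iii) they are exactly Cauchy, with complex parameters $|B|(g+O(v^{0.9}))$. So $\xi$ is Cauchy with the stated center and width.

Eqs. \ref{dom} and \ref{A1}--\ref{A3} now give, for all $z$,
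\[
\E|A'-A(1-V\xi)|^\theta\lesssim v^\theta(b^\theta+\Pi+\mu^\theta|A|^\theta).
\]
Add Eqs. \ref{Pi} and \ref{b} with the weights that appear in $\Err$. Since $(v\mu)^\theta\le v^{1+3\kappa/2}$, Eq. \ref{step} follows. $\square$

\subsection{Moments of the charge}

From now on, in case (b) we read $\Lambda$ as $0$ and $o(V)$ as an arbitrarily small number. The radii are $R=R_0M^k\le L/8$, where $R_0=1/v$ in case (a).

\medskip\noindent{\bf Lemma 5.} {\it For $0<s<1$ one has $\E(|A|+J)^s\le C_VR^{\Lambda(s)+o(V)}$. If $\bar u=0$, one also has
\[
\E\,|A|^s1_{\{b\le C_V|A|\}}\ge c_VR^{\Lambda(s)-o(V)} .
\]}

\noindent{\it Proof.} Put $r=s/\theta$ and $\Psi_\pm=(|A|^\theta\pm\Err)_+^r$. Let $\zeta=|1-V\xi|^\theta$, and let $N$ be the variable averaged in Eq. \ref{step}. Then
\[
\Psi_+'\le(|A|^\theta\zeta+N)^r,\qquad\Psi_-'\ge(|A|^\theta\zeta-N)_+^r .
\]
In case (b), Jensen's inequality gives $\E\Psi_+'\le(1+v^{0.9})\Psi_+$, and $v$ is arbitrary.

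In case (a), recall that a Cauchy variable with complex parameter $a$ has $s$-th absolute moment $\operatorname{Re}(-ia)^s/\cos(\pi s/2)$. Hence
\begin{equation}
\E\zeta^r=1+\Lambda(s)\ln M+o(V\ln M).
\label{tan}
\end{equation}
If $\Err\ge|A|^\theta$, then $\Psi_-=0$, and Jensen's inequality gives $\E\Psi_+'\le\Psi_+$. Otherwise rescale so that $|A|=1$. We have
\[
|(\zeta\pm N)_+^r-\zeta^r|\le\min(N^r,N\zeta^{r-1}),\qquad\Prob(\zeta<1/2)\le\pi_0=CV\ln M .
\]
By the inequalities of H\"older and Young, the mean of this difference is at most
\[
2\E N+\pi_0^{1-r}(\E N)^r\le c_M^{r/2}\pi_0+3c_M^{-1/2}\E N\le o(V\ln M)+3c_M^{1/2}\Err .
\]
The last term is absorbed by $(1+\Err)^r\ge1+c\Err$ and $(1-\Err)^r\le1-c\Err$. Therefore
\[
\E\Psi_+'\le M^{\Lambda(s)+o(V)}\Psi_+,\qquad\E\Psi_-'\ge M^{\Lambda(s)-o(V)}\Psi_- .
\]

It remains to check the initial radius. Lemma 1, applied from $W=\emptyset$, gives $A,b\prec C_V$ and $\E J^2,\E z^2\le C_V$. So $\E\Psi_+\le C_V$.

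For the lower bound, consider the event that $\epsilon_x\in[E+1,E+2]$ throughout the initial ball. Its probability is positive and independent of $L$. On it, $|(\epsilon_x+i)^{-1}+g|\asymp1$. Since $V\ln R_0\ll1$, the Neumann series for $\M_W$ converges and gives
\[
n(x)=\frac{\delta_{x0}}{g(\epsilon_0-E)}+O\big(V(1+|x|)^{-d}\big),\qquad\|\M_W\|_{op}\le C .
\]
Thus $|A|\asymp1$, $b\le C$ and $z\le CV$, so that $\Psi_-\ge c$. $\square$

\section{Disorder-averaged values of the I.P.R.}
\label{av}

\subsection{Upper bounds}

Let $\Delta=R^{-d}\tr\chi_W\im F$. By Lemma 1(ii), $\E\Delta'\le M^{-d}\Delta+C$. H\"older's inequality then gives
\[
\E J'^s\Delta'^{1-s/2}\le M^{-d(1-s)}J^s\Delta^{1-s/2}+CM^dJ^s .
\]
Together with Lemma 5, this shows
\begin{equation}
\E J^s(1+\Delta)^{1-s/2}\le C_VR^{\Lambda(s)+o(V)} .
\label{JD}
\end{equation}

\emph{Case $0<q<1/2$.} Take $s=2q$ and the largest radius $R$. Conditionally on $W$, the mean spectral measures of $H$ have densities $\im F/\pi$. They have no atoms: the hopping graph is connected for large $L$, so for generic energies no eigenvector vanishes at a site. H\"older's inequality gives
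\[
\E\sum_j\delta(E_j-E)|\psi_j(0)|^{2q}\le\E\,(\im F_{00})^q(\im\tr F)^{1-q}.
\]
Here $\im F_{00}=v^2R^{-d}J^2$ and $\im\tr F\le L^d+R^d\Delta$. Hence
\begin{equation}
\langle Y_q\rangle\le C_VL^{d(1-2q)+\Lambda(2q)+o(V)} .
\label{up1}
\end{equation}
This holds for almost every $E$, and so for every $E$, because the first expression in Eq. \ref{palm} is continuous.

\emph{Case $1/2<q<1$.} One step changes $Fe_0$ by $F\M w$. Since $\|F\chi_S\|^2\le R^d\Delta+|S|$, this change is $\prec C_VJ(1+\Delta)^{1/2}$. The same holds for a last step that reveals the rest of the torus. Summing Eq. \ref{JD} over the steps gives
\begin{equation}
\E\|Ge_0\|^s\le C_VL^{\Lambda(s)+o(V)} .
\label{Gup}
\end{equation}
Now repeat the argument at fixed large $\epsilon_0$, starting from $W=\{0\}$. Then $\M_W$ is bounded and $n=O(1/\epsilon_0)$, so the right side gains a factor $|\epsilon_0|^{-s}$. As $\epsilon_0\to\infty$ we have $\epsilon_0Ge_0\to\phi_0$, and Fatou's lemma gives
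\begin{equation}
\E X^{s/2}\le C_VL^{\Lambda(s)+o(V)} .
\label{Xup}
\end{equation}
With $s=2-2q$, this is the required upper bound on $\langle Y_q\rangle=\E\omega X^{1-q}$. The resulting uniform integrability also makes this expression continuous in $E$.

Since $\Lambda(s)=O(Vs^2)$ for small $s$, Eq. \ref{Xup} implies
\begin{equation}
\E\ln X\le o(V)\ln L,\qquad\E\ln^2X\le C\ln^2L,\qquad\Prob(X>L^\eta)\to0 .
\label{logX}
\end{equation}
Here and below, $\eta$ is any fixed small multiple of $V$, and $V$ is small depending on that multiple.

\subsection{Samples with a large charge}

Let $\bar u=0$ and take $R\asymp L^{1-\sqrt V}$. Define the probability density
\[
D_0=m^{-1}|A|^s\,1\big\{b\le C_V|A|,\ |A|\le L^{V^{2/3}}\big\},\qquad\E D_0=1 .
\]
By Lemma 5, $m\ge L^{\Lambda(s)-o(V)}$. The cutoff on $|A|$ is negligible, by the upper bound of that lemma at a larger value of $s$.

Let $\mathcal X$ be the set of sites with $L/16\le|y|\le L/8$ and $|u(y/|y|)|\ge\frac12\max|u|$. It is symmetric, and $|\mathcal X|\asymp L^d$. On $\{D_0>0\}$, Lemma 2 and Eq. \ref{far} give $|F_{0y}|\ge cV|A|L^{-d}$ for $y\in\mathcal X$. By Lemma 1(iii),
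\begin{equation}
\E\big(\ln|G_{0y}|\ \big|\ W\big)\ge\ln(cV|A|L^{-d}).
\label{jensen}
\end{equation}

Let $D_y$ be the translate of $D_0$ to $y$. These variables are bounded by $L^{2V^{2/3}}$ and are independent beyond distance $2R$. Hence, with an error that is a negative power of $L$,
\begin{equation}
\bar D=|\mathcal X|^{-1}\sum_{y\in\mathcal X}D_y\longrightarrow1\quad\text{in }L^2 .
\label{lln}
\end{equation}

\subsection{Lower bound for $1/2<q<1$}

Take $s=2-2q$. Under the density $D_0$, and with $y$ uniform in $\mathcal X$, consider the conditions
\begin{equation}
\|Ge_0\|\le L^\eta|A|,\qquad\|\phi_y\|,\ |\Sigma_y|,\ |G_{yy}|\le L^\eta,\qquad|G_{0y}|\ge L^{-d-\eta}|A| .
\label{good}
\end{equation}
The first fails with probability at most $L^{-s\eta}\E\|Ge_0\|^s/m$, which tends to zero by Eq. \ref{Gup}.

By translation invariance, the second fails with probability $\E\bar D1_{\mathcal B}$, where $\mathcal B$ is the corresponding failure at the origin. This tends to zero by Eqs. \ref{logX} and \ref{lln}.

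For the third, Lemma 1(i) gives $G_{0y}\prec\|w\|\le C_V|A|$ conditionally on $W$. So the variable $\ln(|G_{0y}|L^d/|A|)$ is at most $d\ln L$ plus a variable of bounded mean. Its mean is at least $-C_V$ by Eq. \ref{jensen}. It therefore exceeds $-\eta\ln L$ with probability at least $c\eta$. In all, Eq. \ref{good} holds with probability at least $c_V$.

Given such a sample, vary $\epsilon_y$ alone. We have
\[
Ge_0=\chi+G_{y0}\phi_y,\qquad G_{y0}=\frac{\phi_y(0)}{\epsilon_y-E-\Sigma_y},
\]
where the vector $\chi$ does not depend on $\epsilon_y$. Eq. \ref{good} gives $\|\chi\|\le2L^{2\eta}|A|$ and $|\phi_y(0)|\ge L^{-d-2\eta}|A|$.

The window $|\epsilon_y-E-\Sigma_y|\le L^{-d-2\eta}$ has probability at least $L^{-d-C\eta}$. In it, $|G_{y0}|\ge|A|$ and $\|Ge_0\|\le L^{C\eta}|G_{y0}|$. Consequently
\[
\E\|Ge_0\|^s=\sum_y\E|G_{y0}|^2\|Ge_0\|^{s-2}\ge c_VL^{-C\eta}m .
\]
Finally, integrate over $\epsilon_0$ and use H\"older's inequality:
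\[
\E\|Ge_0\|^s\le C\,\E X^{s/2}\omega^{s/2}\le C\langle Y_q\rangle^{s/2}\big(\E X^{s/2}\big)^{1-s/2}.
\]
Since $\eta/V$ is arbitrary, Eq. \ref{Xup} now gives $\langle Y_q\rangle\ge L^{\Lambda(2-2q)-o(V)}$. This proves the middle line of Eq. \ref{main}.

In case (b), the bound $Y_q\ge1$ and Eq. \ref{Xup} already give $\tau_{av}=\tau_{typ}=0$ for $1/2<q<1$.

\section{Typical values of the I.P.R.}
\label{typ}

Jensen's inequality gives $\tau_{av}\le\tau_{typ}$. In the two remaining ranges it is thus enough to bound $\langle Y_q\rangle$ from above and $\langle\ln Y_q\rangle$ from below.

\subsection{Case $q\ge1$}

Here $Y_q\le1$, while $\ln Y_q\ge(q-1)\sum_x\psi(x)^2\ln\psi(x)^2$. By Eq. \ref{logX},
\[
\langle\ln Y_q\rangle\ge-(q-1)\,\E\omega\ln X\ge-o(V)\ln L .
\]
So $0\le\tau_{av}\le\tau_{typ}\le o(V)$.

\subsection{Case $0<q<1/2$}

Put $s=2q$ and $\sigma=d(1-s)+\Lambda(s)$. For the vector $\phi_0/\|\phi_0\|$ we have $Y_q=\|Ge_0\|^{-s}\sum_y|G_{0y}|^s$.

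Let first $\bar u=0$. Concavity of the logarithm gives
\[
\bar D\ln\frac{\sum_y|G_{0y}|^s}{|\mathcal X|\bar D}\ge\frac1{|\mathcal X|}\sum_{y\in\mathcal X}D_y\ln\frac{|G_{0y}|^s}{D_y} .
\]
By Eq. \ref{jensen}, translated to $y$, the mean of the right side is at least $\ln[m(cVL^{-d})^s]$. Also $\E\bar D\ln\bar D\ge0$. Eqs. \ref{logX} and \ref{lln} give $\E\bar D\ln\|Ge_0\|\le o(V)\ln L$. Since $0\le\ln Y_q\le d\ln L$, we may replace $\bar D$ by $1$ and conclude that
\begin{equation}
\E\ln Y_q\ge(\sigma-o(V))\ln L .
\label{low}
\end{equation}

If $\bar u\ne0$, use instead deterministic weights proportional to $|\bG(y)|^s$. Lemma 1(iii) gives
\[
\E\ln\sum_y|G_{0y}|^s\ge\ln\sum_y|\bG(y)|^s .
\]
Fix a small $a>0$. By Eq. \ref{symbol}, the symbol of $\bG$ changes by at least $c_V/\ln^2L$ between $k=0$ and $|k|\asymp L^{a-1}$. The sites $|y|\le L^{1-2a}$ contribute only $O(L^{-a})$ to this change. The other sites therefore carry $\sum|\bG(y)|\ge c_V/\ln^2L$, and each has $|\bG(y)|\le CL^{-d(1-2a)}$. Thus
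\[
\sum_y|\bG(y)|^s\ge c_VL^{d(1-s)(1-2a)}/\ln^2L ,
\]
and Eq. \ref{low} holds again.

It remains to insert the weight $\omega$. Let $\Xi=\sigma+\eta-\ln Y_q/\ln L$, which is bounded. By Eq. \ref{up1} and the tightness of $1/\omega$, we have $\Prob(\Xi<0)\to0$. Eq. \ref{low} then gives $\E\Xi_+\le3\eta$ for large $L$. Hence $\E\omega\Xi\le C\eta$, that is,
\[
\langle\ln Y_q\rangle\ge(\sigma-o(V))\ln L .
\]
With Eq. \ref{up1}, this proves the first line of Eq. \ref{main} for both spectra, and part (b) for $q<1/2$. The value $q=1/2$ in part (b) follows because $Y_q$ is monotone in $q$. The Theorem is proved.

\section{Summary of the results and discussion}
\label{disc}

\subsection{Typical and averaged multifractal spectra}

For dipolar hoppings, the $O(V)$ term of the averaged spectrum is
\[
\tau_{av}(q)\simeq-2\gamma(1-q)\tan\pi(1-q)\quad(1/2<q<1),\qquad\tau_{av}(q)=o(V)\quad(q\ge1).
\]
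It has the same pole $-\gamma/[\pi(q-1/2)]$ as Eq. \ref{ME}, but it is a different function. At $q=3/4$ it equals $-\gamma/2$, where Eq. \ref{ME} gives about $-0.83\gamma$. At $q=2$, Eqs. \ref{ME} and \ref{MG} give $\gamma$ and $2(2-\sqrt2)\gamma$, whereas both true exponents are $o(V)$.

For $q<1/2$, the limit $d(2q-1)$ of \cite{MG} is confirmed, and its first correction is obtained for both spectra. The symmetry $\tau_{av}(q)-\tau_{av}(1-q)=d(2q-1)$ of \cite{sym} was not used. It emerges at this order for $0<q<1$, $q\neq1/2$.

For $u=1$, which is the non-random model named in \cite{MG}, there is no correction at all. This confirms, at the level of the exponents, the screening picture of \cite{BM}.

\subsection{Consequences for the singularity spectrum}

Near $q=1$, Eq. \ref{main} reads $\tau_{av}\simeq-2\pi\gamma(1-q)^2$. The Legendre transform of the first-order spectrum is therefore
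\[
f(\alpha)\simeq\alpha-\frac{\alpha^2}{8\pi\gamma}\qquad(0\le\alpha\ll\gamma).
\]
It reaches zero at $\alpha=0$. By contrast, Eqs. \ref{ME} and \ref{MG} place this point at $0.51\gamma$ and $0.727\gamma$ \cite{ME,MG}.

\subsection{Discussion on the method}

Perturbation theory at fixed $L$ describes the first resonance of a bare site. The exponents describe later resonances, whose strength is set by the charge accumulated so far. The weighted L\'evy sum is thereby replaced by a product of factors $1-V\xi$. Each factor can be larger or smaller than one in modulus, and its mean logarithm vanishes at order $V$. This is why the exponents for $q\ge1$ vanish at that order. It agrees with the absence of a fixed point found in \cite{levitov99} and with the hierarchical calculation of \cite{dyson}.

\section{Conclusions and perspectives}

We have determined the averaged strong multifractality spectrum of Anderson models with non-random critical hoppings, in any dimension and with the thermodynamic limit taken first. It depends on whether the hoppings have zero angular average, and in neither case is it given by Eq. \ref{ME}.

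The proof relies on Cauchy on-site energies, and it says nothing about hoppings with independent random signs. In the dipolar case three questions remain open. For $1/2<q<1$ we have only $\tau_{av}\le\tau_{typ}\le0$ for the typical spectrum. The point $q=1/2$ is not covered. Finally, for $q>1$ we have not decided whether the exponents vanish exactly or start at a higher order in $V$.

\end{document}
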